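\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textsc{Deviations of self-intersection local times at and below the scale of the mean in subcritical dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I_t=\sum_x l_t(x)^p$ be the $p$-fold self-intersection local time of the continuous time simple random walk on $\Z^d$, where $d\ge2$, $p>1$ is real and $p(d-2)<d$. Laurent \cite{Laurent} found the logarithmic asymptotics of the upper tail of $I_t$ for deviations much larger than the mean, and left smaller deviations open. We find them, with the exact constant, from the scale of the fluctuations up to and including the scale of the mean. One formula covers this whole range. It combines a Gaussian term with a variational problem built on a compound Poisson law, and it remains valid at the transition between the two regimes.
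\end{abstract}

\section{Introduction}

Consider the random walk $(X_s,s\ge0)$ on $\Z^d$ which jumps to each neighbour at rate one. Its generator is the discrete Laplacian $\Delta$. For a real number $p>1$, its local times and its self-intersection local time (SILT) are
$$l_t(x)=\int_0^t\one_{\{X_s=x\}}\,ds,\qquad I_t=\sum_{x\in\Z^d}l_t(x)^p .$$
We work in the subcritical domain $p(d-2)<d$. In dimension one the fluctuations of $I_t$ are as large as its mean, so we take $d\ge2$. Let $G$ be the Green function, and set
$$g=\frac{\log t}{4\pi}\quad(d=2),\qquad\qquad g=G(0)\quad(d\ge3).$$
The walk spends a time of order $g$ on a typical visited site, and $E[I_t]\asymp tg^{p-1}$ (see \cite{BK1,Cerny}). We ask how unlikely it is that $I_t$ exceeds its mean by an amount $\xi$ which is at most of the order of that mean.

Heuristically, there are two ways to do this.
\begin{enumerate}
\item The walk folds into a region where it spends an average time $u$ per site. A given site then sees a Poisson number of passages, with mean $u/g$, and each passage leaves an exponential local time with mean $g$. Call $S_u$ the sum of these local times. A free walk produces $\gamma=\Gamma(p+1)g^{p-1}$ units of SILT per unit of time, so the excess per site is
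$$\psi(u)=E[S_u^p]-\gamma u .$$
A density profile $\phi^2$ has a probability of about $\exp(-\|\nabla\phi\|_2^2)$. An excess $y$ should therefore cost
$$\cJ(t,y)=\inf\Big\{\|\nabla\phi\|_2^2:\ \phi\in H^1(\R^d),\ \|\phi\|_2^2\le t,\ \int\psi(\phi^2)\ge y\Big\}.$$
\item Many short pieces of the path each intersect themselves slightly more than usual. This has a Gaussian cost.
\end{enumerate}
For $u\gg g$ we have $\psi(u)\sim u^p$. For $u\ll g$ we have $\psi(u)\sim\kappa u^2/2$, where
$$\kappa=(p-1)\Gamma(p+1)g^{p-2}.$$

Let us recall what is known. For deviations $\xi\gg E[I_t]$, exact asymptotics were obtained by Becker and K\"onig \cite{BK2} under restrictions on $p$ and $\xi$, by Laurent \cite{Laurent} in the whole subcritical domain, and by Castell, Laurent and M\'elot \cite{CLM} for stable walks. For smaller deviations, the exact results known to us concern $p=2$, where $I_t$ is a quadratic form. They are due to Bass, Chen and Rosen \cite{BCR} for $d=2$, and to Chen \cite[Chapter 8]{Chen} for $d=3$, away from the transition described below. The other subcritical cases are stated as open in \cite[Remark 2]{Laurent}. For real $p$ and $d\ge3$, Asselah \cite{Asselah} found the order $t^{1-2/d}$ of the rate at the scale of the mean, without matching constants, and non-optimal upper bounds slightly below that scale. Several of these results are stated in discrete time.

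The first strategy is the one found by van den Berg, Bolthausen and den Hollander \cite{BBH} for the Wiener sausage. For $d\ge3$, $S_u$ is the occupation time of a site by random interlacements, and related variational problems govern the bulk deviations in a box studied by Sznitman \cite{Sznitman} and by Chiarini and Nitzschner \cite{CN}. The competition between the two strategies was analysed for the range by Asselah and Schapira \cite{AS}.

\paragraph{Main results.}
Set
$$v_t=t^2(\log t)^{2p-4}\quad(d=2),\qquad v_t=\frac{\kappa^2}{16\pi^2}\,t\log t\quad(d=3),\qquad v_t=\sigma^2t\quad(d\ge4),$$
where $\sigma^2>0$ is given by (\ref{sigma}). We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{theo}\label{main}
Assume that $d\ge2$, $p>1$, $p(d-2)<d$, and that $\xi=\xi_t$ satisfies $\sqrt{v_t}\ll\xi\lesssim tg^{p-1}$. Let
$$\cR=\cR(t,\xi)=\inf_{0\le y\le\xi}\Big\{\frac{(\xi-y)^2}{2v_t}+\cJ(t,y)\Big\}.$$
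Then
$$\lim_{t\to\infty}\frac1{\cR}\log P\big(I_t-E[I_t]\ge\xi\big)=-1 .$$
\end{theo}

The next two propositions make the rate explicit. We write $\psi_1$ for the function $\psi$ with $g=1$.

\begin{prop}\label{propJ}
\begin{enumerate}
\item For $\lambda\ge1$, $\cJ(t,y)\le\cJ(t,\lambda y)\le\lambda^C\cJ(t,y)$. The same holds for $\cR$.
\item If $y\lesssim tg^{p-1}$, then $\cJ(t,y)\asymp t\,(y/\kappa t^2)^{2/d}$ for $d\le3$, and $\cJ(t,y)\asymp y^{1-2/d}$ for $d\ge4$.
\item $\cJ(t,\lambda tg^{p-1})=g\,(t/g)^{1-2/d}\inf\{\|\nabla\phi\|_2^2:\|\phi\|_2\le1,\ \int\psi_1(\phi^2)\ge\lambda\}$.
\item Let $y\ll tg^{p-1}$. If $d\le4$, then
$$\cJ(t,y)\sim\chi_d\,t\Big(\frac{2y}{\kappa t^2}\Big)^{2/d},\qquad\chi_d=\inf\{\|\nabla\phi\|_2^2:\|\phi\|_2=\|\phi\|_4=1\}.$$
If $d\ge4$, then $\cJ(t,y)\sim c_{d,p}\,y^{1-2/d}$, where $c_{d,p}=\inf\{\|\nabla\phi\|_2^2:\int\psi(\phi^2)\ge1\}>0$.
\end{enumerate}
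\end{prop}

\begin{prop}\label{propV}
If $d\ge3$ and $p(d-2)<d$, then $\Var(I_t)\sim v_t$.
\end{prop}

In discrete time, the analogue of Proposition \ref{propV} is known for $d\ge4$ \cite{Asselah} and for $p=2$ \cite{Chen}. For $d=3$ and real $p$, \cite{Asselah} gives the upper bound $Ct\log^2t$.

\begin{remark}The regimes.\\ \rm
By Proposition \ref{propJ}, $\cR$ has the order of the smaller of $\xi^2/2v_t$ and $\cJ(t,\xi)$. It is equivalent to the smaller one when their orders differ. In dimension two, $\cR\sim\cJ(t,\xi)$ throughout. For $d\ge3$ the transition takes place at
$$\xi^*=\sqrt t\,(\log t)^{3/4}\quad(d=3),\qquad\qquad\xi^*=t^{d/(d+2)}\quad(d\ge4).$$
The tail is Gaussian for $\xi\ll\xi^*$, the rate is $\cJ(t,\xi)$ for $\xi\gg\xi^*$, and Theorem \ref{main} also covers $\xi\asymp\xi^*$.
\end{remark}

\begin{remark}The range of scales.\\ \rm
The condition $\xi\gg\sqrt{v_t}$ is exactly what makes $\cR$ tend to infinity. At the other end, $|\psi(u)-u^p|\le\epsilon u^p+C_\epsilon g^{p-1}u$. So for $E[I_t]\ll\xi\ll t^p$,
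$$\cR\sim t\,(\xi/t^p)^{2/(d(p-1))}\inf\{\|\nabla\phi\|_2^2:\|\phi\|_2=\|\phi\|_{2p}=1\},$$
which is the rate of \cite{Laurent}. (The factor $\frac12$ written there corresponds to the generator $\Delta/2$.) The two theorems together show that our formula holds for all $\sqrt{v_t}\ll\xi\ll t^p$. We do not treat $p(d-2)\ge d$.
\end{remark}

\paragraph{Sketch of proof.}
The isomorphism theorem used in \cite{Laurent} adds to the local times a Gaussian field whose contribution is at least as large as the mean. We argue directly with the walk instead.

The upper bound is proved in Section 2. Step 1 uses the classical bisection of the path, extended to real $p$ in \cite{Asselah}. It reduces $I_t-E[I_t]$ to a sum $W$ of small independent variables plus a nonnegative long range term $\Xi$. Step 2 contains the main idea. We fix a density profile, put a fictitious compound Poisson local time on every site, and remove it as the true local time builds up. This compares $\Xi$ with the integral of $\psi$ along the profile. In Step 3 we show that few profiles are needed, provided that their resolution varies in space when $d\ge4$. In Step 4 we show that the cost of a profile and the cost of $W$ add up. The lower bound (Section 3) uses Steps 1 and 2 again. Propositions \ref{propJ} and \ref{propV} are proved in Section 4.

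\section{Proof of the upper bound of Theorem \ref{main}}

We begin with notation and three lemmas. Let $p_s$ be the transition kernel, $G_T=\int_0^Tp_s\,ds$ and $g(T)=G_T(0)$. Fourier inversion, with the contour shifted by $i/\sqrt T$, gives the standard bound
\begin{equation}\label{heat}
p_T(x)+\sqrt T\,|\nabla p_T(x)|+T|\partial_Tp_T(x)|\lesssim T^{-d/2}e^{-c|x|/\sqrt T}\qquad(T\ge1).
\end{equation}
The letter $\ell$ always ranges over $1,2,4,\dots$. By (\ref{heat}), with a smaller $c$,
$$G_T+Tp_T\lesssim H_T,\qquad\text{where}\quad H_T(x)=\sum_{\ell\le\sqrt T}\ell^{2-d}e^{-c|x|/\ell}.$$

Let $g>0$ be a parameter and $\mathbf e$ a standard exponential variable. The generator of $(S_u)$ is
$$\cL F(a)=g^{-1}E[F(a+g\mathbf e)-F(a)]=E[F'(a+g\mathbf e)],$$
and $\cL F-g(\cL F)'=F'$. Put $f(a)=a^p$, so that $\gamma=\cL f(0)$. Define $k$, $K$, $\Phi$ and $\Theta$ by
$$k=\cL f-\gamma,\qquad K(u,a)=E[k(a+S_u)],$$
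$$\Phi(u,a)=E[f(a+S_u)]-\gamma u=f(a)+\psi(u)+\Theta(u,a).$$
Then $\partial_u\Phi=K$, $K-g\partial_aK=\partial_a\Phi-\gamma$ and $\psi''(0)=\cL k(0)=\kappa$. Also $\Theta$ vanishes on both axes, and $\partial_u\partial_a\Theta=\partial_aK$. We have $k'(a)=E[f''(a+g\mathbf e)]\asymp(g+a)^{p-2}$, and $S_u$ is exponentially concentrated around $u$ when $u\gg g$. Hence
\begin{equation}\label{dK}
\partial_aK\asymp\partial_uK\asymp(g+u+a)^{p-2}.
\end{equation}
Integrating, we get
\begin{equation}\label{sizes}
\begin{gathered}
k(a)\asymp\psi'(a)\asymp\psi(a)/a\asymp a(g+a)^{p-2},\qquad K(u,a)\lesssim k(u)+k(a),\\
\Theta(u,a)\asymp ua(g+u+a)^{p-2}.
\end{gathered}
\end{equation}
The function $\psi$ is convex, and $u\psi'(u)-\psi(u)=\int_0^uz\psi''(z)dz\asymp\psi(u)$. Therefore
\begin{equation}\label{doubling}
\lambda^{1+c}\psi(u)\le\psi(\lambda u)\le\lambda^C\psi(u)\qquad(\lambda\ge1).
\end{equation}
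Since $\psi(u)=g^p\psi_1(u/g)$, multiplying $g$ by $1+o(1)$ multiplies $\psi$ by $1+o(1)$, uniformly in $u$. If $p\le2$, then $k$ is concave and $k(a)\lesssim\min(g^{p-2}a,a^{p-1})$. This is always the case when $d\ge4$.

Take the parameter $g(T)$, where $T=\infty$ is allowed if $d\ge3$. Since $\Delta G_T=p_T-\delta_0$, for every site $x$ and every $C^1$ function $F$ of polynomial growth,
\begin{equation}\label{tanaka}
F(l_s(x))+G_T(X_s-x)\,\cL F(l_s(x))-\int_0^sp_T(X_v-x)\,\cL F(l_v(x))\,dv
\end{equation}
is a martingale. This is a lattice relative of the Tanaka formulas of Rosen and Yor for intersection local times. We use it through the following variant of Khas'minskii's lemma.

\begin{lemma}\label{compare}
Let $A$ and $B$ be nondecreasing predictable processes started at $0$, with $A$ continuous. Suppose that $U+A-B$ is a local supermartingale, and that $0\le U\le\alpha$ up to a bounded stopping time $\sigma$. Then for $\eta\in(0,1]$ and $z>0$,
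$$P\big(A_\sigma>(1+\eta)B_\sigma+2\alpha z/\eta\big)\le2e^{-z}.$$
\end{lemma}

\begin{proof}
Put $\theta'=\eta/\alpha$, $\theta=\theta'/(1+\eta)$ and $Z=e^{\theta A-\theta'B}$. Then $dZ\le Z(\theta\,dA-\theta'dB)$, jumps included. By integration by parts, the drift of $Z(1+\theta'U)$ up to time $\sigma$ is at most
$$Z\big[(\theta(1+\theta'U_-)-\theta')\,dA-\theta'^2U_-\,dB\big]\le0 .$$
So $E[Z_\sigma]\le2$, and Markov's inequality concludes.
\end{proof}

In our applications $U$ has a continuous nondecreasing adapted majorant. Stopping when it exceeds $\alpha$, we may use the lemma on the event that it does not. As a first example, for $d\ge3$ and a finite set $D$, the choice $U_s=G*\one_D(X_s)$ gives
\begin{equation}\label{khas}
P\big(l_t(D)>Cz|D|^{2/d}\big)\le2e^{-z}.
\end{equation}

\begin{lemma}\label{local}
Let $T\ge1$, $\beta\ge2$ and $s\le\beta T$. Take the parameter $g(T)$, and put $w_\ell=\beta\ell^{2-d}\log^2(eT/\ell^2)$. Outside an event of probability $Ce^{-\beta}$, the walk stays within distance $C\beta\sqrt T$ of $X_0$ up to time $s$, and every dyadic cube $Q$ of side $\ell\le\sqrt T$ satisfies
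$$l_s(Q)\lesssim|Q|\,w_\ell,\qquad\sum_{x\in Q}k(l_s(x))\lesssim|Q|\,k(w_\ell).$$
In that case $H_{T'}*k(l_s)\lesssim\sum_{\ell\le\sqrt{T'}}\ell^2k(w_\ell)$ for $1\le T'\le T$. Moreover, if $d\le3$ or $\beta T^{1-d/2}\gtrsim1$,
\begin{equation}\label{geom}
\sum_{\ell\le\sqrt{T'}}\ell^2k(w_\ell)\lesssim(T'/T)^c\;T\,k(\beta T^{1-d/2}).
\end{equation}
\end{lemma}

\begin{proof}
The bound on the displacement is the exponential maximal inequality. Fix $Q$ and $z\ge\beta$, and put $\lambda=\log(eT/\ell^2)$ and $w=z\lambda\ell^{2-d}$. Let $m=1$, or $m=p-1$ if $p>2$. Since $m(d-2)<d$, the $\ell^m(Q)$ norm of any translate of $H_T$ is $O(\lambda\ell^{2-d+d/m})$.

Sum (\ref{tanaka}) over $x\in Q$ with $F(a)=a^m$, and call the three terms $A$, $U$ and $B$. Stop at time $s$, or earlier if $A=\sum_Ql^m$ reaches $|Q|M$, where $M=C_1(g^{m-1}w+w^m)$. We have $\cL F(a)\lesssim g^{m-1}+a^{m-1}$, so H\"older's inequality gives
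$$U\lesssim\lambda\ell^2\,(g^{m-1}+M^{1-1/m}),\qquad B\lesssim\beta\ell^2\,(g^{m-1}+M^{1-1/m}).$$
By Lemma \ref{compare}, with probability at least $1-2e^{-z}$,
$$A_\sigma\lesssim|Q|\,w\,(g^{m-1}+M^{1-1/m}).$$
For $C_1$ large this forces $A_\sigma<|Q|M$, hence $\sum_Ql_s^m\le|Q|M$. Now take $z=C\beta\lambda$, and sum over $\ell$ and over the $O((\beta\sqrt T/\ell)^d)$ accessible cubes. The bound on $k$ follows from Jensen's inequality if $p\le2$, and from $k(a)\asymp g^{p-2}a+a^{p-1}$ if $p>2$.

For (\ref{geom}), use $k(\theta a)\lesssim\theta^qk(a)$ for $\theta\ge1$. This holds with $q=\max(1,p-1)$, and with $q=p-1$ if $a\gtrsim g$. In the cases considered $q(d-2)<2$, so the series is geometric.
\end{proof}

Write $I_{[s,s']}$ for the SILT of the path on $[s,s']$. For $\tau\ge1$ let $\Pi_\tau=I_{2\tau}-I_{[0,\tau]}-I_{[\tau,2\tau]}\ge0$. With the notation of Lemma \ref{local} for $T=\tau$, put
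$$\alpha(\tau,\beta)=\tau\,k(\beta\tau^{1-d/2})\quad(d\le3),\qquad\alpha(\tau,\beta)=\sum_{\ell\le\sqrt\tau}\ell^2k(w_\ell\wedge\tau\ell^{-d})\quad(d\ge4).$$
Then $\alpha(\tau,2)\lesssim c_\tau$, where $c_\tau$ is $\tau g(\tau)^{p-2}$, $\sqrt\tau$ or $\log^3(e\tau)$ according as $d=2$, $d=3$ or $d\ge4$.

\begin{lemma}\label{pairs}
We have $E[\Pi_\tau]\lesssim c_\tau$. For independent copies $\Pi^i_\tau$ and every even $n$,
$$\Big\|\sum_{i\le N}(\Pi^i_\tau-E[\Pi_\tau])\Big\|_n\lesssim c_\tau\sqrt{Nn}+n\,\alpha(\tau,n).$$
\end{lemma}

\begin{proof}
On $[\tau,2\tau]$, write (\ref{tanaka}) with $F=f$ and $T=\tau$, once for $l_s$ and once for $l'_s=l_s-l_\tau$. Subtract, and sum over $x$. We are in the setting of Lemma \ref{compare}, with
$$A_s=\sum_x\big[f(l_s)-f(l_\tau)-f(l'_s)\big](x),\qquad U_s=G_\tau*[k(l_s)-k(l'_s)](X_s).$$
Both $U$ and $B$ are $O(\sup H_\tau*k(l_{2\tau}))$. On the event of Lemma \ref{local} this is $O(\alpha(\tau,\beta))$; for $d\ge4$ we also use $l_{2\tau}(Q)\le2\tau$ and Jensen's inequality. Hence $P(\Pi_\tau>C\beta\alpha(\tau,\beta))\le Ce^{-\beta}$ for $\beta\ge2$. Since $\alpha(\tau,\theta\beta)\lesssim\theta^C\alpha(\tau,\beta)$ for $\theta\ge1$, we get $\|\Pi_\tau\|_j\lesssim j\alpha(\tau,j)$ for $j\ge2$.

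By the Cauchy--Schwarz inequality, $E|\Pi_\tau-E\Pi_\tau|^j\le C^jj!\,c_\tau^2\alpha(\tau,n)^{j-2}$ for $2\le j\le n$. Expanding the power, the $n$-th moment of the sum is at most $n!\,\theta^{-n}\exp(CN\theta^2c_\tau^2)$ whenever $0<\theta\le c/\alpha(\tau,n)$. Take $\theta=\min(c/\alpha(\tau,n),\sqrt{n/N}/c_\tau)$.
\end{proof}

\subsection{Step 1: separating short and long range intersections}

We introduce a speed $b$, a density $w$ and two lengths $R\le L$, with $t=bL^2$:
\begin{align*}
d\le3:&\qquad w=\xi/(tg^{p-2}),\qquad R=L=(t/w)^{1/d};\\
d\ge4:&\qquad w=1,\qquad b=\max(\cR,t^{1/10}),\qquad R=\min(L,\sqrt{\xi/b}).
\end{align*}
By Proposition \ref{propJ},
\begin{equation}\label{param}
1\ll\cR\lesssim b\lesssim\cJ(t,\xi),\quad w\lesssim g,\quad b\lesssim wR^{d-2},\quad\xi/b\asymp R^2k(w),\quad R\ge t^c.
\end{equation}
For $d=2$ we have $b=w$, and for $d=3$ we have $\xi\asymp\sqrt t\,b^{3/2}$. For $d\ge4$ we have $t/\xi\lesssim R^{5/2}$. Indeed, if $b=\cR$ then $b\lesssim\xi^2/t$, so $t/\xi\lesssim R^2$; otherwise $R^2\gtrsim t^{2/5}$ and $t/\xi\lesssim t^{1/2}$.

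Fix a constant $C_0\ge2$ so large that $\beta:=C_0b\ge4\cR$. Let $\mathcal G$ be the good event of Lemma \ref{local} for this $\beta$, $T=L^2$ and $s=t$.

It suffices to prove Theorem \ref{main} along a subsequence of any given sequence $t\to\infty$. So we may assume that we are in one of two cases.
\begin{itemize}
\item Case G: $d\ge4$, or $d=3$ and $b\le\log^2t$.
\item Case N: $d=2$, or $d=3$ and $b>\log^2t$. Here $\xi^2/v_t\gg b$, so $\cR\sim\cJ(t,\xi)$.
\end{itemize}
Choose two block lengths $T_1\le T_0\le t$ of the form $t2^{-j}$. We take $T_0\asymp tb^{-3/2}$ if $d\le3$, and $T_0\asymp\min(R^3,t)$ if $d\ge4$. We take $T_1\in[1,2)$ in Case N. In Case G we take $T_1\asymp\log t$ if $d\ge4$, and $T_1\asymp t\exp(-(\log t)^{1/4})$ if $d=3$. Define
$$\Xi=I_t-\sum_{i\le t/T_0}I_{[(i-1)T_0,\,iT_0]}\ \ge0 .$$

\begin{lemma}\label{blocks}
There is a random variable $W$ such that, for every $\delta>0$,
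$$\cR^{-1}\log P\big(|I_t-E[I_t]-\Xi-W|>\delta\xi\big)\to-\infty .$$
In Case N, $W=0$. In Case G, $W=\sum_{i\le t/T_1}Y_i$, where $Y_i$ is a fixed function of $I_{[(i-1)T_1,iT_1]}$, $E[Y_i]=0$, $\|Y_i\|_\infty=o(\sqrt{v_t/\cR})$ and $\Var(W)\sim v_t$. In particular, in Case G,
\begin{equation}\label{mgf}
\log E[e^{\theta W}]\sim\theta^2v_t/2\qquad\text{for }|\theta|\lesssim\sqrt{\cR/v_t}.
\end{equation}
\end{lemma}

\begin{proof}
Repeated bisection gives $I_t-E[I_t]=W_1+W_2+\Xi-E[\Xi]$. Here $W_1$ is the sum of the centred SILT of the blocks of length $T_1$. The term $W_2$ is the sum, over $\tau=t2^{-j}\in[T_1,T_0)$, of sums of $t/2\tau$ independent centred copies of $\Pi_\tau$.

\emph{The mean of $\Xi$.} We have $E[\Xi]\lesssim\sum_{T_0\le\tau<t}tc_\tau/\tau$. For $d=2$, $d=3$ and $d\ge4$ this is of order at most
\begin{equation}\label{small}
tg^{p-2}\log b,\qquad\sqrt t\,b^{3/4},\qquad tR^{-3}\log^3t,
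\end{equation}
respectively. Each of these is $o(\xi)$.

\emph{The term $W_2$.} Take an even $n\asymp\cR$. By Markov's inequality it is enough to show that $\|W_2\|_n=o(\xi)$. We sum the bound of Lemma \ref{pairs} over $\tau$. The sum of the terms $c_\tau\sqrt{tn/\tau}$ is
\begin{itemize}
\item $O(g^{p-2}\sqrt{tbT_0})=o(\xi)$ if $d=2$;
\item $O(\sqrt{tb}\,\log t)=o(\xi)$ if $d=3$, in Case N;
\item $o(\sqrt{\cR v_t})=o(\xi)$ in Case G, by the choice of $T_1$.
\end{itemize}
It remains to see that $\sum_\tau\alpha(\tau,n)=o(\xi/b)$. If $d\le3$, then $\alpha(\tau,n)\lesssim(\tau/L^2)^cL^2k(w)$ as in (\ref{geom}), and $T_0\ll L^2$. (For $d=2$, replacing $g(\tau)$ by $g$ costs only a power of $\log(eL^2/\tau)$.) If $d\ge4$, use $k(w_\ell)\lesssim w_\ell^{p-1}$ for $\ell\le R^{3/4}$, and $k(\tau\ell^{-d})\lesssim R^3\ell^{-d}$ for larger $\ell$. Since $n\lesssim R^{d-2}$ and $(d-2)(p-1)<2$, this gives $\alpha(\tau,n)\lesssim R^{2-c}$, which is enough.

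\emph{The term $W_1$.} In Case N it is negligible by Hoeffding's inequality, because $\xi^2/t\gg b$. If $d\ge4$, take $W=W_1$. Its terms are bounded by $T_1^p$, and Proposition \ref{propV} gives its variance.

There remains $d=3$ in Case G. Bisecting down to length one, Lemma \ref{pairs} gives $\|I_{T_1}-E[I_{T_1}]\|_n\lesssim\sqrt{T_1}\,n^3\log t$. Take $n\asymp\log^3t$. Then a centred block exceeds $\sqrt t\exp(-\frac14(\log t)^{1/4})$ in absolute value with probability at most $e^{-c\log^3t}$. We obtain $Y_i$ by truncating at this level and centring again. This changes the mean and the variance by less than any negative power of $t$. Finally $\Var(W)\sim(t/T_1)v_{T_1}\sim v_t$.
\end{proof}

\subsection{Step 2: interpolation between local times and a profile}

Fix deterministic functions $T:\Z^d\to[1,t]$ and $m:\Z^d\to[0,\infty)$, with $m$ bounded and $g(T(x))/g\to1$ uniformly in $x$. Write $G^x=G_{T(x)}(\cdot-x)$ and $\rho^x=p_{T(x)}(\cdot-x)$. At the site $x$, the functions $k,K,\Phi,\psi,\Theta$ are taken with the parameter $g(T(x))$. Put
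$$\bar l_s(x)=\int_0^s\rho^x(X_v)\,dv,\qquad u_s(x)=(m(x)-\bar l_s(x))_+ .$$
Let $l^{(i)}$ be the local time of the $i$-th block of length $T_0$. Let $l^c_s$ be the local time accumulated since the beginning of the current block. Define the nondecreasing processes
\begin{align*}
A_s&=\int_0^s\big[\partial_a\Phi(u_v,l_v)-f'(l^c_v)\big](X_v)\,dv,\\
B_s&=\int_0^s\sum_x\rho^x(X_v)\big[K(u_v,l_v)-k(l^c_v)\big](x)\,dv,\\
D_s&=\int_0^s\sum_xG^x(X_v)\rho^x(X_v)\big[\one_{\{u_v>0\}}\partial_uK(u_v,l_v)\big](x)\,dv,\\
J_s&=\sum_{i:\ iT_0\le s,\ iT_0<t}\ \sum_xG^x(X_{iT_0})\,k(l^{(i)}(x)).
\end{align*}
For a large constant $C$, set also
$$\bar U=C\sup_y\sum_xG^x(y)\big[k(l_t(x))+k(m(x))\big],$$
$$\Upsilon=\int_0^t\sum_x\rho^x(X_v)\big[k(l^c_v)-\one_{\{u_v=0\}}k(l_v)\big](x)\,dv .$$

\begin{lemma}\label{interp}
We have
\begin{gather}
A_t-B_t=\Xi+\sum_x\big[\Theta(u_t,l_t)+\psi(u_t)-\psi(m)\big](x)+\Upsilon,\label{ident}\\
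A_t\le\Xi+\sum_x\Theta(m(x),l_t(x)).\label{Abound}
\end{gather}
Let $\alpha,z>0$ and $\eta\in(0,1]$. On $\{\bar U\le\alpha\}$, outside an event of probability $4e^{-z}$,
\begin{equation}\label{twosided}
-\eta A_t-2D_t-2\alpha z/\eta\ \le\ A_t-B_t\ \le\ \eta A_t+J_t+2\alpha z/\eta .
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_u\Phi=K$, differentiation in time gives
\begin{multline*}
\sum_x\big[\Phi(u_t,l_t)-\Phi(m,0)\big](x)\\
=\int_0^t\partial_a\Phi(u_v,l_v)(X_v)\,dv-\int_0^t\sum_x\rho^x(X_v)\big[\one_{\{u_v>0\}}K(u_v,l_v)\big](x)\,dv .
\end{multline*}
Moreover $\int_0^tf'(l^c_v(X_v))dv=I_t-\Xi$ and $K(0,\cdot)=k$. This proves (\ref{ident}). Next, $\partial_a\Phi=f'+\partial_a\Theta$, and $\partial_a\Theta$ increases with $u$. This proves (\ref{Abound}).

Let
$$U_s=\sum_xG^x(X_s)\big[K(u_s,l_s)-k(l^c_s)\big](x).$$
By (\ref{sizes}), $0\le U_s\le\bar U$, and the same holds with $l_s$ in place of $l_t$ in $\bar U$. We compute the drift of $U$ as for (\ref{tanaka}). The term $\rho^x$ in $\Delta G^x=\rho^x-\delta_x$ gives $dB$. The term $-\delta_x$ and the growth of the local times together give $-dA$, because $K-g\partial_aK=\partial_a\Phi-\gamma$ and $k-gk'=f'-\gamma$. The decrease of $u$ gives $-dD$. Resetting $l^c$ at the end of a block gives $dJ$.

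So $U+A+D-B-J$ is a local martingale. Apply Lemma \ref{compare} to the triple $(U,A,B+J)$ for the upper bound, and to $(\alpha-U,B,A+D)$ for the lower bound.
\end{proof}

\subsection{Step 3: reduction to a small family of profiles}

The law of $I_t$ does not depend on $X_0$. For the rest of Section 2 we take $X_0$ uniform in $[0,L)^d\cap\Z^d$. On $\mathcal G$ the walk stays in a fixed box $\mathbb B$ of side $O(bL)$.

Put $\Lambda=b^{1/(10d^2)}$, so that $\Lambda^{2d}\ll R$. A \emph{profile} is a partition of $\Z^d$ into cubes of side at least $R/2\Lambda^2$, called cells, together with a function $\nu\ge0$ which is constant on cells and satisfies $\sum\nu\le t$. We require $\nu$ to have finite support. Write $\nu(Q)=\sum_{y\in Q}\nu(y)$ and $\Psi(\nu)=\sum_y\psi(\nu(y))$. Let $\mathcal A_\nu$ be the event that $X_t\in\mathbb B$ and $l_t(Q)\ge\nu(Q)$ for every cell $Q$.

\begin{lemma}\label{coarse}
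Fix a small $\delta>0$. There is a family of $e^{o(b)}$ profiles such that, outside an event of probability $Ce^{-\beta}$, one of them satisfies $\mathcal A_\nu$ and
$$\Xi\le(1+C\delta)\Psi(\nu)+C\delta\xi .$$
\end{lemma}

\begin{proof}
\emph{1. Dense cubes.} If $d\le3$, put $\cZ=\emptyset$. If $d\ge4$, call a dyadic cube of side $\ell\in[R/\Lambda,L]$ dense if $l_t(Q)\ge R^2\ell^{d-2}/\Lambda$. Let $\cZ$ consist of one visited site from each dense cube.

Put $N=\lceil\Lambda^{2d}\rceil$. By (\ref{khas}), $N$ given cubes of side $\ell$ are all dense with probability at most
$$2\exp(-cN^{1-2/d}R^2\ell^{d-4}/\Lambda)\le2\exp(-c\Lambda^{d-1}b).$$
There are $e^{o(b)}$ choices of $\ell$ and of such cubes meeting $\mathbb B$. So we may assume that $\mathcal G$ holds and that $|\cZ|\lesssim\Lambda^{2d}\log t$.

\emph{2. The profile.} Define the resolution
$$r(x)=\Lambda^{-1}\min\big(L,\,R+\operatorname{dist}(x,\cZ)\big),\qquad T(x)=r(x)^2 .$$
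The function $r$ is $\Lambda^{-1}$-Lipschitz, and it is constant if $d\le3$. The cells are the maximal dyadic cubes $Q$ of side at most $\min_Qr/\Lambda$. Let $Q(y)$ be the cell containing $y$, and put
$$\omega=\frac{\delta^2\xi}{tg^{p-2}},\qquad\nu(y)=\omega\Big\lfloor\frac{l_t(Q(y))}{\omega|Q(y)|}\Big\rfloor .$$
Our family consists of all the profiles which can arise in this way, indexed by $(\cZ,\nu)$.

The largest possible cells have side of order $L/\Lambda^2$. A cell of smaller side $s$ lies within distance $O(s\Lambda^2)$ of $\cZ$, so there are $O(|\cZ|\Lambda^{2d}\log t)$ smaller cells. The number of largest cells on which $\nu>0$ is $O(t\Lambda^{2d}/\omega L^d)$, which is $O(\delta^{-2}\Lambda^{2d})$. For $d\le3$ this follows from the definition of $L$, and for $d\ge4$ from $b\lesssim\xi^{1-2/d}$ and $\xi\lesssim t$. Each point of $\cZ$, each of these cells and each value of $\nu$ can be chosen in at most $b^C$ ways. So the family has $\exp(O(\Lambda^{4d}\log^3b))=e^{o(b)}$ elements.

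\emph{3. The function $m$.} Put
$$\tilde\rho(x,y)=\max_{y'\in Q(y)}\rho^x(y'),\qquad m(x)=(1+\delta)\sum_y\tilde\rho(x,y)(\nu(y)+\omega).$$
Then $m>0$ and $m\ge(1+\delta)\bar l_t$. We claim that, uniformly,
\begin{equation}\label{stoch}
\sum_y\tilde\rho(x,y)\le1+o(1),\qquad\sum_x\tilde\rho(x,y)\le1+o(1).
\end{equation}
If $|x-y|\le\Lambda r(y)/2$, or if $r$ is constant, then $r(x)\asymp r(y)$. In that case (\ref{heat}) shows that $\tilde\rho(x,y)$ differs from both $\rho^x(y)$ and $\rho^y(x)$ by $O(\Lambda^{-1}r(y)^{-d}e^{-c|x-y|/r(y)})$. The other pairs only occur when $d\ge4$, where $\Lambda\ge t^c$. They satisfy $|x-y|\ge\Lambda r(x)/3$, so they contribute $O(L^de^{-c\Lambda})=o(1)$. This proves (\ref{stoch}).

\emph{4. The bound $\bar U=o(\xi/b)$.} If $d\le3$, then $m\lesssim w_\ell$ for $\ell\asymp r$. So Lemma \ref{local} gives $\bar U\lesssim\Lambda^{-c}L^2k(w)$, as required.

Let $d\ge4$. Fix $y$ and write $r=r(y)$. The sites $x$ with $|x-y|>\Lambda r/8$ satisfy $|x-y|\ge\Lambda r(x)/9$, so they contribute $o(1)$. For the other sites, $r(x)\asymp r$ and $G^x(y)\lesssim H_{4r^2}(x-y)$. Let $\bar w_\ell$ be the largest value of $l_t(Q)/|Q|$ over the dyadic cubes of side $\ell$ within distance $\Lambda r/4$ of $y$. By the concavity of $k$,
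$$\sum_xG^x(y)\big[k(l_t(x))+k(m(x))\big]\lesssim\sum_{\ell\le4r}\ell^2k(\bar w_\ell)+r^2\omega+o(1).$$
Here $r^2\omega\lesssim R^2/\Lambda^2$. For $\ell\le8R/\Lambda$, we have $k(\bar w_\ell)\lesssim(R^{d-2}\ell^{2-d}\log^2t)^{p-1}$ on $\mathcal G$. These terms sum to $O(R^2\Lambda^{-c}\log^2t)$. If a larger $\ell$ occurs, then $r>2R/\Lambda$, and so $\operatorname{dist}(y,\cZ)\ge\Lambda r/2$. The cubes considered are then not dense, and each such term is $O(R^2/\Lambda)$.

In all dimensions we have found a deterministic $\alpha=o(\xi/b)$ with $\bar U\le\alpha$.

\emph{5. The bound $J_t=o(\xi)$.} The $i$-th jump of $J$ is at most $C\min(\hat J_i,\alpha)$, where the variables $\hat J_i=G_t*k(l^{(i)})(X_{iT_0})$ are independent and identically distributed. We have $E_0[k(l_{T_0}(x))]\lesssim g^{p-2}G_{T_0}(x)$. This is clear for $p\le2$. For $p>2$ it follows from
$$E_0[l_{T_0}(x)^{p-1}]=(p-1)\int_0^{T_0}p_s(x)\,E_0[l_{T_0-s}(0)^{p-2}]\,ds .$$
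By time reversal, $E[\hat J_i]\lesssim g^{p-2}\int_0^t\int_0^{T_0}p_{s+s'}(0)\,ds\,ds'$. Thus $\sum_{iT_0<t}E[\hat J_i]$ is bounded by a multiple of (\ref{small}). Since $e^a\le1+2a$ on $[0,1]$,
$$\sum_i\min(\hat J_i,\alpha)\le2\sum_iE[\hat J_i]+\alpha\beta=o(\xi)$$
with probability at least $1-e^{-\beta}$.

\emph{6. Conclusion.} By (\ref{sizes}) there is $\eta\in(0,\delta]$ such that $\Theta(\frac{\delta u}{1+\delta},a)\ge\eta\,\Theta(u,a)$ for all $u$ and $a$. Apply Lemma \ref{interp} with this $\eta$ and $z=2\beta$ to every member of the family, and take a union bound. For the member produced by the path, $u_t\ge\delta m/(1+\delta)>0$. Hence $\Upsilon\ge0$ and $\Theta(u_t,l_t)\ge\eta\,\Theta(m,l_t)$. So (\ref{ident}), (\ref{Abound}) and (\ref{twosided}) give
$$(1-\eta)\,\Xi\le\sum_x\big[\psi(m)-\psi(m-\bar l_t)\big](x)+o(\xi).$$
Let $m_1(x)=\sum_y\tilde\rho(x,y)\nu(y)$. If $\omega\le\delta m_1(x)$, the term of index $x$ is at most $(1+C\delta)\psi(m_1(x))$, by (\ref{doubling}). Otherwise $m(x)\lesssim\omega/\delta$, and the term is at most $\bar l_t(x)\psi'(m(x))\lesssim\bar l_t(x)\,\delta\xi/t$. Finally, (\ref{stoch}) gives $\sum\bar l_t\le2t$ and, with Jensen's inequality, $\sum\psi(m_1)\le(1+o(1))\Psi(\nu)$.
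\end{proof}

\subsection{Step 4: the cost of a profile}

\begin{lemma}\label{cost}
Let $0\le\theta\lesssim\sqrt{\cR/v_t}$. For $t$ large and every profile,
$$E[e^{\theta W};\mathcal A_\nu]\le b^C\,E[e^{\theta W}]\,\exp\Big(-\min\big\{\beta,\ \cJ(t,(1-C\delta)\Psi(\nu)-\delta\xi)\big\}\Big).$$
\end{lemma}

\begin{proof}
We may assume $\nu\ne0$. Let $\cE(h)=\langle h,-\Delta h\rangle$. For a vector $\mu$ indexed by the cells where $\nu>0$, put
$$\cI(\mu)=\inf\Big\{\cE(h):\ h\ge0,\ \|h\|_2^2\le t,\ \sum_Qh^2\ge\mu(Q)\text{ for these cells}\Big\}.$$
The function $\cI$ is nondecreasing. It is convex, because $\cE(h)$ is convex in $h^2$. It is finite near $\mu=(1-\delta)\nu$, so it has a subgradient $V\ge0$ at this point. We view $V$ as a function on $\Z^d$ which is constant on cells. The subgradient inequality shows that
$$\lambda:=\sup_{\|h\|_2\le1}\{\langle V,h^2\rangle-\cE(h)\}\quad\text{satisfies}\quad0\le t\lambda\le(1-\delta)\langle V,\nu\rangle-\cI(\mu).$$

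Let $Z=e^{\theta Y_1}/E[e^{\theta Y_1}]$ in Case G, and $Z=1$ in Case N. For $t$ large, $|Z-1|\le\epsilon:=\delta/2$. Put $\mathcal V=\int_0^{T_1}V(X_s)ds$ and
$$\mathcal Th(x)=E_x\big[Ze^{(1-\delta)\mathcal V}h(X_{T_1})\big].$$
The operator $\mathcal T$ is symmetric, because $Z$ is invariant under time reversal. Since $Z$ is also translation invariant and has mean one,
\begin{multline*}
\langle h,\mathcal Th\rangle-\|h\|_2^2=\sum_xE_x\big[Z(e^{(1-\delta)\mathcal V}-1)h(X_0)h(X_{T_1})\big]\\
-\frac12\sum_xE_x\big[Z(h(X_0)-h(X_{T_1}))^2\big].
\end{multline*}
Now $Z(e^{(1-\delta)\mathcal V}-1)\le(1-\epsilon)(e^{\mathcal V}-1)$ and $Z\ge1-\epsilon$. So for $h\ge0$ the right side is at most
$$(1-\epsilon)\big(\langle h,e^{T_1(\Delta+V)}h\rangle-\|h\|_2^2\big)\le(e^{\lambda T_1}-1)\|h\|_2^2 .$$
As the kernel of $\mathcal T$ is nonnegative, $\|\mathcal T\|\le e^{\lambda T_1}$. On $\mathcal A_\nu$ we have $\langle V,l_t\rangle\ge\langle V,\nu\rangle$. Recalling that $X_0$ is uniform in a box of side $L$, we get
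$$\frac{E[e^{\theta W};\mathcal A_\nu]}{E[e^{\theta W}]}\lesssim\Big(\frac{|\mathbb B|}{L^d}\Big)^{1/2}e^{t\lambda-(1-\delta)\langle V,\nu\rangle}\le b^Ce^{-\cI(\mu)} .$$

It remains to bound $\cI(\mu)$ from below. Let $h$ be admissible, with $\cE(h)\le\beta$, and let $\phi$ be its multilinear interpolation. Then
$$\|\phi\|_2^2\le t,\qquad\|\nabla\phi\|_2^2\le\cE(h),\qquad\|\phi-h(\lfloor\cdot\rfloor)\|_2^2\lesssim\cE(h).$$
Let $a_Q$ and $a'_Q$ be the quadratic means of $h$ on $Q$ and of $\phi$ on $Q+[0,1)^d$. Put $e_Q=|a_Q-a'_Q|$. Then $\sum|Q|e_Q^2\lesssim b$, so $e_Q^2\lesssim b\Lambda^{2d}R^{-d}\lesssim w$. By (\ref{sizes}) and (\ref{param}), $\sum|Q|\psi(e_Q^2)\lesssim bk(w)=o(\xi)$. By (\ref{doubling}),
$$\psi(a_Q^2)\le(1+C\delta)\psi(a_Q'^2)+C_\delta\psi(e_Q^2).$$
Jensen's inequality now gives $\int\psi(\phi^2)\ge(1-C\delta)\Psi(\nu)-o(\xi)$.
\end{proof}

\subsection{End of proof of the upper bound in Theorem \ref{main}}

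By Lemmas \ref{blocks} and \ref{coarse}, outside an event of probability $e^{-2\cR}$, the inequality $I_t-E[I_t]\ge\xi$ implies that some profile of the family satisfies $\mathcal A_\nu$ and
$$W+y\ge(1-C\delta)\xi,\qquad\text{where }y=\min(\Psi(\nu),\xi).$$
In Case N this forces $y\ge(1-C\delta)\xi$. Lemma \ref{cost} with $\theta=0$ and a union bound then give the probability $\exp(-(1-C\delta)\cR+o(b))$, and $b\asymp\cR$.

Consider Case G. If $y\le\sqrt\delta\,\xi$, then $W\ge(1-C\sqrt\delta)\xi$. This event does not depend on the profile. By (\ref{mgf}), its probability is at most $\exp(-(1-C\sqrt\delta)\cR)$.

For a profile with $y>\sqrt\delta\,\xi$, put $y_1=((1-C\delta)\xi-y)_+$ and $\theta=\min(y_1/v_t,2\sqrt{\cR/v_t})$. By Markov's inequality, (\ref{mgf}), Lemma \ref{cost} and Proposition \ref{propJ}, this profile contributes at most
$$b^C\exp\Big(-(1-C\sqrt\delta)\Big[\min\Big\{\frac{y_1^2}{2v_t},2\cR\Big\}+\min\{\beta,\cJ(t,y)\}\Big]\Big).$$
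The second minimum is at least $c_\delta b$, so it absorbs the factor $e^{o(b)}$ of the union bound. The bracket is at least $\cR(t,(1-C\delta)\xi)\ge(1-C'\delta)\cR$. We conclude by letting $\delta\to0$.

\section{Proof of the lower bound of Theorem \ref{main}}

By Proposition \ref{propJ}(1), it is enough to prove that for every admissible $\xi$ and every $\delta>0$,
\begin{equation}\label{goal}
P\big(I_t-E[I_t]\ge(1-C\delta)\xi\big)\ge e^{-(1+C\delta)\cR}\qquad\text{for }t\text{ large}.
\end{equation}
Let $y=y_t$ be an asymptotic minimiser in the definition of $\cR$, with $y=\xi$ in Case N. We pass to subsequences freely.

\paragraph{The Gaussian strategy.}
In Case G, let $0\le y_1\lesssim\sqrt{\cR v_t}$. The G\"artner--Ellis theorem applies to $W$ by (\ref{mgf}). Since $\Xi\ge0$, Lemma \ref{blocks} gives
\begin{equation}\label{gausslow}
P\big(I_t-E[I_t]\ge y_1-\delta\xi\big)\ge\exp\big(-y_1^2/2v_t-o(\cR)\big).
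\end{equation}
With $y_1=\xi-y$, this proves (\ref{goal}) if $y=o(\xi)$. From now on $y\asymp\xi$, and therefore $\cR\asymp\cJ(t,\xi)\asymp b$.

\paragraph{Folding during the whole time.}
Suppose that $d\le3$, or that $d\ge4$ and $\xi\asymp t$. In the latter case, redefine $w=t/L^d\asymp1$. In both cases $\xi\asymp tk(w)$ and $T_0=o(t)$. For $\phi=\sqrt w\,\varphi(\cdot/L)$,
\begin{equation}\label{rescale}
\|\phi\|_2^2=t\|\varphi\|_2^2,\qquad\|\nabla\phi\|_2^2=b\|\nabla\varphi\|_2^2,\qquad\int\psi(\phi^2)=\xi\int\psi^{(t)}(\varphi^2),
\end{equation}
where $\psi^{(t)}(s)=L^d\psi(ws)/\xi$. Along a subsequence, $\psi^{(t)}(s)/s$ converges locally uniformly. Moreover $\psi^{(t)}(s)\lesssim s+s^q$ for some $q>1$ with $q(d-2)<d$. By Sobolev's embedding, $\int\psi^{(t)}(\varphi^2)$ converges uniformly on bounded subsets of $H^1$ to a continuous functional.

Hence there are $\varphi\in C_c^\infty(\R^d)$ with $\|\varphi\|_2<1$ and $\delta_1>0$, both independent of $t$, such that $m(x)=w\,(\varphi(x/L)^2-\delta_1)_+$ satisfies, for $t$ large,
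$$b\|\nabla\varphi\|_2^2\le\cJ(t,y)+\delta b,\qquad\sum_x\psi(m(x))\ge y-\delta\xi .$$

We apply Lemma \ref{interp} with this $m$, the constant function $T=\epsilon L^2$, and $z=\beta$. We work on the event $\mathcal A=\{p_T*l_t\ge m\}$, where $u_t=0$. The constants below may depend on $\varphi$, but not on $\epsilon$ or $\eta$.

Let $\Sigma$ be the support of $m$. On $\mathcal G$ we have $\sum_\Sigma k(l_t)\lesssim L^dk(w)$, and $\bar U\lesssim\epsilon^c\xi/b$ by (\ref{geom}). Since $m\lesssim w\lesssim g$, (\ref{sizes}) gives
$$\sum_x\Theta(m,l_t)\lesssim w\sum_\Sigma k(l_t)\lesssim\xi .$$
By (\ref{dK}), $\partial_uK(u,a)\lesssim g^{p-2}+k(a)/g$ for $u\lesssim g$. Hence
$$D_t\lesssim tT^{-d/2}\big(Tg^{p-2}+\bar U/g\big)\lesssim\epsilon^{-d/2}\xi/b=o(\xi).$$
In $\Upsilon$, only the sites of $\Sigma$ can contribute positively. Also $\sum_ik(l^{(i)})\lesssim g^{p-2}l_t+k(l_t)$. Therefore
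$$\Upsilon\le CT^{-d/2}T_0\sum_{x\in\Sigma}\sum_ik(l^{(i)}(x))\le C\epsilon^{-d/2}T_0k(w)=o(\xi).$$
So Lemma \ref{interp} yields
$$(1+\eta)\,\Xi\ge(1-o(1))(y-\delta\xi)-C(\eta+\epsilon^c/\eta)\xi-o(\xi).$$
Choose $\eta$ small, and then $\epsilon$ small. We obtain $\Xi\ge y-4\delta\xi$ on $\mathcal A$, outside an event of probability $Ce^{-\beta}$. By Lemma \ref{blocks}, (\ref{goal}) will follow from
\begin{equation}\label{joint}
P(\mathcal A,\ W\ge\xi-y)\ge\exp\Big(-b\big(\|\nabla\varphi\|_2^2+3\delta\big)-\frac{(\xi-y)^2}{2v_t}\Big).
\end{equation}

Let $q_s$ be the heat kernel of the Brownian motion $\mathsf B$ with generator $\Delta$. Let $\mathcal O$ be the set of probability measures $\mu$ such that $q_\epsilon*\mu>\varphi^2-\delta_1/2$ on the support of $\varphi$. This set is convex and weakly open. By the local limit theorem, $\mathcal A$ holds for $t$ large as soon as the empirical measure of $X/L$ on $[0,t]$ belongs to $\mathcal O$.

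For $\epsilon$ small, $\mathcal O$ contains the density $\tilde\varphi^2=\varphi^2+(1-\|\varphi\|_2^2)q_{s_0}$. For $s_0$ large, $\|\nabla\tilde\varphi\|_2^2\le\|\nabla\varphi\|_2^2+\delta$. We use the classical lower bound of Donsker and Varadhan \cite{DV}, obtained by changing $\mathsf B$ into the ergodic diffusion with drift $2\nabla\log\tilde\varphi$. It gives, for all large $s$,
$$\inf_{|x|\le1}P_x\Big(\frac1s\int_0^s\delta_{\mathsf B_v}dv\in\mathcal O,\ |\mathsf B_s|<1\Big)\ge e^{-s(\|\nabla\varphi\|_2^2+2\delta)} .$$

Cut $[0,t]$ into $N$ equal intervals, where $N$ is a power of two and $b/N$ converges to a large number $s$. On each interval, we require that the empirical measure of $X/L$ be in $\mathcal O$, and that $X/L$ end in the unit ball. In Case G we also require that the $Y_i$ of this interval add up to more than $(\xi-y)/N$.

In Case G we have $T_1\ll L^2$ and $\|Y_i\|_\infty=o(\sqrt{v_t/N})$. Moreover $Y_i$ is uncorrelated with the increment of the walk on its block, by the symmetry $X\mapsto-X$. By Lindeberg's theorem, on one interval the rescaled path and the sum of the $Y_i$ divided by $\sqrt{v_t/N}$ converge jointly to $\mathsf B$ and an independent standard Gaussian variable $\mathcal N$.

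We may assume that $(\xi-y)/\sqrt{Nv_t}$ converges to some $\zeta\lesssim\sqrt s$, with $\zeta=0$ in Case N. By the Markov property and the convexity of $\mathcal O$, the probability in (\ref{joint}) is at least
$$\Big(\tfrac12\,e^{-s(\|\nabla\varphi\|_2^2+2\delta)}\,P(\mathcal N>\zeta)\Big)^N .$$
Since $P(\mathcal N>\zeta)\ge ce^{-\zeta^2/2}/(1+\zeta)$, this gives (\ref{joint}) when $s$ is large enough.

\paragraph{Folding during a short time.}
There remains the case $d\ge4$, $\xi\ll t$. Put $n=\lambda\xi$. If the constant $\lambda$ is large, then $\cJ(n,y)\le(1+\delta)\cJ(t,y)$ by (\ref{scal4}) below. We have $I_t\ge I_{[0,n]}+I_{[n,t]}$, and the two terms are independent. The cross term of two adjacent intervals increases with their lengths, so
$$E[I_t]-E[I_n]-E[I_{t-n}]\le E[\Pi_t]\lesssim\log^3t=o(\xi).$$
Apply the case just proved at time $n$, with the deviation $y\asymp n$ and $\cR(n,y)\le\cJ(n,y)$. Apply (\ref{gausslow}) at time $t-n\sim t$, with $y_1=\xi-y$. The product of the two bounds gives (\ref{goal}). \qed

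\section{Proof of Propositions \ref{propJ} and \ref{propV}}

\textbf{Proof of Proposition \ref{propJ}.}
(1) For $\theta\ge1$, the map $\phi\mapsto\theta^{d/2}\phi(\theta\,\cdot)$ preserves the $L^2$ norm and multiplies $\|\nabla\phi\|_2^2$ by $\theta^2$. By (\ref{doubling}), it multiplies $\int\psi(\phi^2)$ by at least $\theta^{cd}$. The statement for $\cR$ follows by rescaling $y$.

(2) For the upper bounds, use (1) and a fixed bump function, rescaled to have mass $t$ and density $y/(tg^{p-2})$ if $d\le3$, or mass $cy$ and density one if $d\ge4$.

For $d\ge4$, the lower bound follows from $\psi(u)\lesssim u^{d/(d-2)}$ and Sobolev's inequality. For $d\le3$, put $a=\|\nabla\phi\|_2^d\,t^{1-d/2}$. The Gagliardo--Nirenberg inequality gives $\int\phi^{2q}\lesssim ta^{q-1}$ for $q=2$ and $q=p$. So $y\lesssim t(g^{p-2}a+\one_{\{p>2\}}a^{p-1})$. As $y\lesssim tg^{p-1}$, this implies $a\gtrsim y/(tg^{p-2})$.

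(3) Substitute $\phi=\sqrt g\,\varphi((g/t)^{1/d}\,\cdot)$.

(4) For $d\le3$, use (\ref{rescale}) with $\xi=y$. Now $w/g\to0$, so $\psi^{(t)}(s)\to\frac12\kappa g^{2-p}s^2$. As noted after (\ref{rescale}), the functionals converge uniformly on bounded subsets of $H^1$. A dilation identifies the limiting infimum as $\chi_d(2g^{p-2}/\kappa)^{2/d}$.

For $d\ge4$, the dilation $\phi\mapsto\phi(y^{-1/d}\,\cdot)$ gives
\begin{equation}\label{scal4}
\cJ(t,y)=y^{1-2/d}\cJ(t/y,1),\qquad\text{and}\qquad\cJ(s,1)\downarrow c_{d,p}\ \text{ as }s\to\infty .
\end{equation}
Here $c_{d,p}>0$ by Sobolev's inequality. Finally let $d=4$. Then $\psi''$ decreases, so $\psi(u)\le\kappa u^2/2$. The map $\phi\mapsto\theta\phi(\theta\,\cdot)$ preserves $\|\nabla\phi\|_2$ and $\|\phi\|_4$. Letting $\theta\to0$ gives $c_{4,p}=\chi_4\sqrt{2/\kappa}$. \qed

\medskip\noindent
\textbf{Proof of Proposition \ref{propV}.}
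Sum (\ref{tanaka}) over $x$, with $T=\infty$ and $F(a)=f(a)-\gamma a$, so that $\cL F=k$. This shows that
$$M_t=I_t-\gamma t+U_t,\qquad U_t=G*k(l_t)(X_t),$$
is a martingale. Write $\nabla_eG=G(\cdot+e)-G$ for $|e|=1$. By time reversal, $U_t$ has the law of $\sum_xG(x)k(l_t(x))$, and
$$E[M_t^2]=\int_0^t\sum_eE[W_e(s)^2]\,ds,\qquad W_e(s)=\sum_x\nabla_eG(x)\,k(l_s(x)).$$
We have $k(a)\lesssim a+a^2$ and $l_t(x)^2=2\int_0^t\one_{\{X_s=x\}}(l_t(x)-l_s(x))ds$. By Minkowski's inequality and the Markov property, $\|U_t\|_2\lesssim\int_0^t\|G(X_s)\|_2\,ds$. This is $O(\sqrt t)$ if $d=3$ and $O(t^{1/4})$ if $d\ge4$. So it suffices to prove that $E[M_t^2]\sim v_t$.

If $d\ge4$, then $|W_e(s)|\lesssim\int_0^\infty(1+|X_v|)^{1-d}dv$. This variable is square integrable, because $G*(1+|\cdot|)^{1-d}$ is bounded. By dominated convergence, $E[M_t^2]\sim\sigma^2t$ with
\begin{equation}\label{sigma}
\sigma^2=\sum_{|e|=1}E\Big[\Big(\sum_x\nabla_eG(x)\,k(l_\infty(x))\Big)^2\Big].
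\end{equation}
We have $\sigma^2>0$, because $\sum_eW_e(\infty)=-k(l_\infty(0))\ne0$.

Let $d=3$. We first show that $W_e(s)-\kappa\int_0^s\nabla_eG(X_v)dv$ is bounded in $L^2$. Apply (\ref{tanaka}) to $F(a)=k(a)-\kappa a$, with the weights $\nabla_eG(x)$. The function $\cL F=\cL k-\kappa$ is $C^1$ on $[0,\infty)$, vanishes at $0$ and grows sublinearly, so $|\cL F(a)|\lesssim a$. Put $h(x)=(1+|x|)^{-2}$, and recall that $|\nabla_eG|\lesssim h$. The difference is then a martingale plus a remainder. The derivative of the bracket and the remainder are respectively
$$O\Big(\Big(\int_0^sh(X_v)h(X_s-X_v)\,dv\Big)^2\Big)\qquad\text{and}\qquad O\Big(\int_0^sh(X_v)G(X_s-X_v)\,dv\Big).$$
Split these integrals at $s/2$ and use the independence of the two halves. For $s\ge2$,
$$\sup_x\|h(x+X_s)\|_2\lesssim s^{-3/4},\qquad\sup_x\|G(x+X_s)\|_2\lesssim s^{-1/2},$$
$$\Big\|\int_0^sh(X_v)dv\Big\|_2\lesssim\log s,\qquad\Big\|\int_0^sG(X_v)dv\Big\|_2\lesssim\sqrt s .$$
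So the derivative of the bracket has mean $O(s^{-3/2}\log^2s)$, and the remainder is bounded in $L^2$.

Now put $G^\tau=p_\tau*G$. We have $\sum_e\nabla_eG\,\nabla_eG^\tau=\Delta(GG^\tau)+Gp_\tau+G^\tau\delta_0$. Therefore
\begin{align*}
\frac12\sum_eE\Big[\Big(\int_0^s\nabla_eG(X_v)dv\Big)^2\Big]={}&\iint_{v+\tau\le s}\langle p_vp_\tau,G\rangle\,dv\,d\tau\\
&+\int_0^s\big[\langle p_{s-\tau},GG^\tau\rangle-G^{s-\tau}(0)G^\tau(0)\big]d\tau .
\end{align*}
The last integrand is $O(\tau^{-1/2}(s-\tau)^{-1/2})$, so its integral is bounded. The double integral lies between $\sum_xG_{s/2}^2G$ and $\sum_xG_s^2G$. Since $G(x)\sim1/(4\pi|x|)$, both are equivalent to $\log s/(32\pi^2)$. Hence $\sum_eE[W_e(s)^2]\sim\kappa^2\log s/(16\pi^2)$, and $E[M_t^2]\sim v_t$. \qed

\end{document}
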